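\documentclass{amsart}
\usepackage{amssymb,enumitem,tikz-cd,hyperref}
\usepackage[mathscr]{euscript}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{lmm}[dfn]{Lemma}
\newtheorem{ass}[dfn]{Assumption}
\newtheorem{crl}[dfn]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sPP}{\mathscr{PP}}
\newcommand{\sCRW}{\mathscr{CRW}}
\newcommand{\sCat}{\mathscr{C}\mathrm{at}_1}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CAlg}{\mathrm{CAlg}}
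\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vphi}{\varphi}
\newcommand{\sub}{\subseteq}

\title{Push-pull spans by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short construction of Riva's symmetric monoidal $(\infty,3)$-category of push-pull spans. Spans of spans labelled by sheaves form an $(\infty,3)$-category using only pullbacks and tensor products. Pushforward is a coreflection on its top hom categories, and push-pull spans are the resulting localization. We do not need the sheaf theory to be representable, but we do assume base change and the projection formula. That hypothesis is missing from the original statement, and an example in finite sets shows that the statement is false without it.
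\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

\subsubsection{Kernels and field theories}

An extended topological field theory needs a symmetric monoidal higher category in which to take its values. For Rozansky-Witten models, Kapustin and Rozansky \cite{KR}, following \cite{KRS}, sketched a $3$-category built from symplectic manifolds, Lagrangians, and sheaves on intersections of Lagrangians. The sheaves compose as integral kernels do: one pulls back, tensors, and pushes forward. Pullbacks and tensor products are coherent from the outset, because they come packaged as a functor to symmetric monoidal $\infty$-categories. The difficulty is to make the pushforwards coherent with them in several directions at once.

\subsubsection{The $3$-category of push-pull spans}

Riva \cite{Riva} posed this problem over an arbitrary $\infty$-category with finite limits. His construction uses barycentric subdivisions, path $2$-categories, ends over $\Delta\times\Delta$, and an inductive verification of the Segal condition. In the construction given here, pushforward appears only in the last step, as the right adjoint of a full inclusion. Its coherence then follows from the universal property of a localization.

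\subsection{Main results}

Throughout, $\sC$ is an $\infty$-category with finite limits and $\sQ:\sC^\op\to\CAlg(\sCat)$ is a functor such that every $f^*=\sQ(f)$ has a right adjoint $f_*$. Given $f:A\to S$ and $g:B\to S$, write $g'$ and $f'$ for the projections from $A\times_S B$ to $A$ and $B$. For $M\in\sQ(A)$ and $N\in\sQ(B)$, the counit $f^*f_*M\to M$ induces a map $f'^*(g^*f_*M\otimes N)\to g'^*M\otimes f'^*N$, with adjoint
\begin{equation}\label{eqn:chi}
\chi: g^*f_*M\otimes N\longrightarrow f'_*(g'^*M\otimes f'^*N).
\end{equation}

\begin{ass}\label{ass}
The map $\chi$ is always an equivalence.
\end{ass}

The case $N=\one$ is base change and the case $g=\id$ is the projection formula. Together they imply the general case, since $\chi$ factors as one followed by the other.

For spans $X\leftarrow Z_i\to Y$ we write $Z_1\cap Z_2=Z_1\times_{X\times Y}Z_2$, and similarly for more factors.

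\begin{mainthm}\label{thm:A}
Under Assumption \ref{ass} there is a symmetric monoidal $(\infty,3)$-category $\sPP(\sC;\sQ)$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Its objects and $1$-morphisms are those of the $\infty$-category $\Span(\sC)$, composed by pullback and tensored by the product of $\sC$.
\item The $\infty$-category of $2$-morphisms from $Z_1$ to $Z_2$ is $\sQ(Z_1\cap Z_2)$.
\item Vertical composition is the functor
\begin{equation}\label{eqn:pp}
(M,N)\longmapsto N\circ M=(\pr_{13})_*(\pr_{12}^*M\otimes\pr_{23}^*N),
\end{equation}
where $\pr_{ij}:Z_1\cap Z_2\cap Z_3\to Z_i\cap Z_j$. The identity of $Z$ is the pushforward of $\one$ along $Z\to Z\cap Z$. Horizontal composition over $Y$ is external product followed by pushforward along
\[
(Z_1\cap Z_2)\times_Y(Z_1'\cap Z_2')\to(Z_1\times_YZ_1')\cap(Z_2\times_YZ_2').
\]
The tensor product of $2$-morphisms is the external product.
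\end{enumerate}
\end{mainthm}

As in \cite{Riva}, we build a $3$-fold Segal space and then complete it, and (a) describes that Segal space. Completion adds the equivalences given by invertible kernels and does not affect (b) or (c).

Theorem \ref{thm:A} is \cite[Theorem A]{Riva} with one hypothesis removed, the representability of $\sQ$, and one added, Assumption \ref{ass}. \emph{We do not prove the statement without the added hypothesis, because it is false} (Proposition \ref{prp:false}). What remains true in that generality is recorded in Remark \ref{rmk:lax}. All references to \cite{Riva} are to the arXiv text of April 2024, and we make no claim about later versions.

The application to Rozansky-Witten models follows quickly.

\begin{mainthm}\label{thm:B}
Let $\KK$ be a field of characteristic $0$. Let $\sC$ be a full subcategory of derived $\KK$-stacks, closed under finite limits, on which $\ZZ_2$-graded quasicoherent sheaves satisfy Assumption \ref{ass}; for example, take the perfect stacks. There is a symmetric monoidal $(\infty,3)$-category $\sCRW$ of symplectic stacks and Lagrangian spans in $\sC$, in which $\Hom(L_1,L_2)\simeq\QCoh^{\ZZ_2}(L_1\cap L_2)$ and $2$-morphisms compose as in Theorem \ref{thm:A}.
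\end{mainthm}

Some restriction on the stacks is unavoidable here too; see Remark \ref{rmk:stacks}.

\subsubsection{Aside: why the assumption is needed}

\begin{prp}\label{prp:false}
Suppose that some $(\infty,3)$-category has spans in $\sC$ as $1$-morphisms, satisfies \textup{(b)}, and has vertical composition \eqref{eqn:pp}. Then the two sides of \eqref{eqn:chi} are equivalent, naturally in $M$ and $N$. This conclusion fails for a representable $\sQ$ on finite sets.
\end{prp}

\begin{proof}
Regard $S,A,S,B$ as four spans from $S$ to the point. Then $M\in\sQ(A)$, $\one\in\sQ(A)$ and $N\in\sQ(B)$ are composable $2$-morphisms. Formula \eqref{eqn:pp} gives $\one\circ M=f_*M$ and $N\circ\one=f'^*N$, and then
\[
N\circ(\one\circ M)=g^*f_*M\otimes N,\qquad (N\circ\one)\circ M=f'_*(g'^*M\otimes f'^*N).
\]
The associator is the required equivalence.

Now let $\sC$ be finite sets and let $\sQ(X)$ be the poset of subsets of $X$, with intersection as tensor product. This is represented by the poset $\{0<1\}$ with the product $\min$. Preimage has the right adjoint $f_*M=\{y\mid f^{-1}(y)\sub M\}$, so all the hypotheses of \cite[Theorem A]{Riva} hold. Take $A=\emptyset$, $S=B=\ast$ and $N=\emptyset$. The left side of \eqref{eqn:chi} is $\emptyset$ and the right side is $\ast$.
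\end{proof}

The proposition yields some equivalence, which need not a priori be $\chi$. The construction of \cite{Riva} needs $\chi$ itself to be invertible. A push-pull $3$-simplex, as described in \cite[\S2.4.2]{Riva}, identifies each bracketing of a triple composite with the pushforward of the triple tensor product, through a map induced by the counit. For the triple $(M,\one,N)$ above, one of these maps is $\chi$. The proof of the Segal condition in \cite[\S2.4.3]{Riva} takes the existence of such simplices for granted. Thus Theorem \ref{thm:A} covers every case in which they always exist.

\subsubsection{Connections to earlier work}

Apart from \cite{Riva}, the closest work is Stefanich's \cite[\S\S2--3]{Ste}, which gives the shortest other route we know to such a category. One first extends $\sQ$ to a lax symmetric monoidal functor on $\Span(\sC)$, by the extension theorems of \cite{LZ,GR,Mac,CLL}. One then enriches the higher category of iterated spans over $\Span(\sC)$ and transfers the enrichment along that functor. (Stefanich works with presentable coefficients.) The hom $2$-categories are the $2$-categories of kernels of \cite{FS,HM}. Our proof uses no extension theorem and no enriched category theory. We have not compared it with the recent preprint \cite{Riva26}.

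The ingredients are borrowed. Cartesian diagrams on posets of intervals come from Barwick \cite{Bar} and Haugseng \cite{Hau}. Our labelled grids are a variant of the spans with local systems of \cite{Hau,HMS}, and Lu and Zheng \cite{LuZ} also work with spans decorated by sheaves. Passing a composition law to a (co)reflective subcategory is the idea of Day's reflection theorem \cite{Day}; see also \cite[Proposition 2.2.1.9]{HA}. Hypotheses like Assumption \ref{ass} are standard for bicategories of kernels \cite{Shu}. The contribution of this note is to combine these so that all coherence of pushforwards reduces to one application of \eqref{eqn:chi}, in Lemma \ref{lmm:key}.

\subsection{Summary of the paper}

Section \ref{sec:construction} proves Theorem \ref{thm:A} and Section \ref{sec:applications} proves Theorem \ref{thm:B}. Appendix \ref{sec:appendix} states the general facts \ref{F:kan}--\ref{F:complete} about $\infty$-categories that we use. No result of \cite{Riva} is needed.

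\subsection{Notation}

We write $\sCat$ for the $\infty$-category of $\infty$-categories, in a large enough universe, and $\Gamma^\op$ for the category of finite pointed sets $\langle t\rangle=\{\ast,1,\dots,t\}$. A map in $\Delta$ is \emph{inert} if it is the inclusion of an interval. A map in $\Gamma^\op$ is \emph{inert} if each element other than $\ast$ has exactly one preimage. The Segal conditions involve only inert maps.

\section{Construction of the $(\infty,3)$-category of push-pull spans}\label{sec:construction}

There are three steps: we form grids of spans, label their cells by objects of $\sQ$, and localize.

\subsection{Grids}

\subsubsection{Indexing categories}

Let $\bD=\Gamma^\op\times\Delta^\op\times\Delta^\op$, with objects written $a=(t,n,m)$. The three indices govern tensor product, horizontal composition and vertical composition.

\begin{dfn}
A \emph{box} of $a$ is a triple $p=(U,I,J)$, where $U\sub\{1,\dots,t\}$ is a subset and $I\sub[n]$, $J\sub[m]$ are nonempty intervals. Boxes form a poset $\bB_a$ under componentwise inclusion.
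\begin{itemize}
\item A box is \emph{elementary} if $|U|=1$ and $|I|,|J|\le2$. It is a \emph{cell} if moreover $|I|=|J|=2$. It is \emph{thin} if it contains no cell.
\item A \emph{cut} of $p$ is a triple of boxes $p_1\supseteq p_0\sub p_2$ obtained by splitting one coordinate. We split $U=U_1\sqcup U_2$ along $\emptyset$, or an interval $[i,i'']=[i,i']\cup[i',i'']$ along $\{i'\}$. Trivial splittings are allowed.
\end{itemize}
We write $\bE_a$ for the poset of elementary boxes, $\partial\bE_a$ for the thin ones among them, $c(a)$ for the set of cells, and $\bE_p$ for the elementary boxes inside $p$.
\end{dfn}

A morphism $\vphi:a\to b$ in $\bD$ consists of maps $\psi:\langle t\rangle\to\langle t'\rangle$, $\alpha:[n']\to[n]$ and $\beta:[m']\to[m]$. It induces
\[
\vphi^\sharp:\bB_b\to\bB_a,\qquad (U,[i,i'],[j,j'])\mapsto(\psi^{-1}U,[\alpha i,\alpha i'],[\beta j,\beta j']),
\]
which preserves thin boxes and cuts. A cell lies in $\vphi^\sharp p$ if and only if it lies in $\vphi^\sharp s'$ for a cell $s'\sub p$, and then $s'$ is unique. Hence $a\mapsto c(a)_+$ is a functor to pointed sets: a cell $s$ goes to the cell $s'$ with $s\sub\vphi^\sharp s'$, or to the base point if there is none.

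\subsubsection{Grids and frames}

\begin{dfn}
A functor $F:\bB_a^\op\to\sC$ is \emph{cartesian} if $F(\emptyset,I,J)$ is terminal and $F(p)\simeq F(p_1)\times_{F(p_0)}F(p_2)$ for every cut. It is \emph{globular} if it inverts all inclusions $(U,\{i\},J')\sub(U,\{i\},J)$. A \emph{grid} is a cartesian globular functor. Let $\Gr_a$ be the $\infty$-category of grids and those natural transformations that are equivalences on thin boxes.

A \emph{frame} is a globular functor $\partial\bE_a^\op\to\sC$. Let $\Fr_a$ be the space of frames.
\end{dfn}

Precomposition with $\vphi^\sharp$ preserves all the conditions on grids and their morphisms, so $\Gr$ is a functor $\bD\to\sCat$.

Concretely, a frame consists of objects $X_{k,i}$ and spans $X_{k,i-1}\leftarrow Z_{k,i,j}\to X_{k,i}$ for $0\le j\le m$. The \emph{boundary} of a cell $s=(\{k\},\{i-1,i\},\{j-1,j\})$ is $\bE_s\setminus\{s\}$. The limit of the frame over this boundary is
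\[
Z_s:=Z_{k,i,j-1}\cap Z_{k,i,j}.
\]

\begin{lmm}\label{lmm:grid}
A grid satisfies $F(p)\simeq\lim_{e\in\bE_p^\op}F(e)$. The fibre of the restriction $\Gr_a\to\Fr_a$ over a frame is $\prod_{s\in c(a)}\sC_{/Z_s}$, via $F\mapsto(F(s))_s$.
\end{lmm}

\begin{proof}
For any cut, $\bE_p$ is the union of the downward closed subposets $\bE_{p_1}$ and $\bE_{p_2}$, which meet in $\bE_{p_0}$. If $U=\emptyset$ then $\bE_p$ is empty. By \ref{F:kan}, right Kan extensions from $\bE_a^\op$ are therefore cartesian. Conversely, a non-elementary box with $U\neq\emptyset$ can be cut into smaller boxes. By induction, a map of cartesian functors that is an equivalence on $\bE_a$ is an equivalence. So the cartesian functors are exactly the right Kan extensions from $\bE_a^\op$. This gives the limit formula.

By that formula, both globularity and the condition on morphisms can be tested on $\partial\bE_a$. Thus $\Gr_a$ is the pullback of $\Fun(\bE_a^\op,\sC)\to\Fun(\partial\bE_a^\op,\sC)$ to $\Fr_a$. Finally, $\bE_a$ is obtained from $\partial\bE_a$ by attaching one cone on the boundary of each cell, and cones over the boundary diagram of $s$ form the $\infty$-category $\sC_{/Z_s}$.
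\end{proof}

\subsection{Grids with local systems}

We now attach an object of $\sQ$ to each cell. This step does not involve pushforwards.

\begin{prp}\label{prp:LG}
There is a functor $\LG:\bD\to\sCat$ of \emph{labelled grids}, with a natural transformation to $\Gr^\op$, described as follows.
\begin{enumerate}
\item $\LG_a\to\Gr_a^\op$ is the cocartesian fibration classified by $F\mapsto\prod_{s\in c(a)}\sQ(F(s))$. An object is a grid $F$ with labels $M_s\in\sQ(F(s))$. A morphism $(F,M)\to(F',M')$ is a map $u:F'\to F$ with maps $u_s^*M_s\to M'_s$.
\item A morphism $\vphi:a\to b$ acts by the functor $\vphi_!$ sending $(F,M)$ to the grid $F\vphi^\sharp$ with labels
\[
\bigotimes_{s\sub\vphi^\sharp s'}\pr_s^*M_s\in\sQ(F(\vphi^\sharp s')),\qquad s'\in c(b),
\]
where $\pr_s:F(\vphi^\sharp s')\to F(s)$ is the structure map of $F$.
\end{enumerate}
\end{prp}

\begin{proof}
Let $\sK\to\bD$ be the cocartesian fibration classified by $\Gr^\op$. A morphism $(a,F)\to(b,F')$ in $\sK$ is a pair consisting of $\vphi:a\to b$ and $u:F'\to F\vphi^\sharp$. Let $\sK_+\to\sK$ be the left fibration classified by $(a,F)\mapsto c(a)_+$, and let $\sK_0\sub\sK_+$ be the full subcategory of triples $(a,F,s)$ with $s$ a cell.

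Let $\widehat{\bB}\to\bD$ be the cartesian fibration classified by $a\mapsto\bB_a$. Then $\sK_0$ is also a full subcategory of $\sK\times_\bD\widehat{\bB}$, since in both a morphism from $s$ to $s'$ over $(\vphi,u)$ is the condition $s\sub\vphi^\sharp s'$. As $\Gr_a^\op\sub\Fun(\bB_a,\sC^\op)$, evaluation \ref{F:eval} gives a functor $\sK_0\to\sC^\op$. Composing with $\sQ$ gives
\[
\sK_0\to\CAlg(\sCat),\qquad(a,F,s)\mapsto\sQ(F(s)).
\]

Right Kan extend this functor to $\sK_+$. There are no morphisms from a base point to an object of $\sK_0$, so the new values are the zero object of $\CAlg(\sCat)$. Then left Kan extend along $\sK_+\to\sK$, which takes coproducts over the finite fibres \ref{F:kan}. By \ref{F:coprod} the result is a functor $H$ with
\[
H(a,F)=\prod_{s\in c(a)}\sQ(F(s)),\qquad H(\vphi,u)(M)_{s'}=\bigotimes_{s\sub\vphi^\sharp s'}u_{s'}^*\pr_s^*M_s .
\]
Unstraighten $H:\sK\to\sCat$ to a cocartesian fibration over $\sK$. Its composite with $\sK\to\bD$ is again a cocartesian fibration, and we let $\LG$ be the straightening.
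\end{proof}

For $Z\in\sC$, let $\sE(Z)\to(\sC_{/Z})^\op$ be the cocartesian fibration classified by $\sQ$. Its objects are pairs $(f:A\to Z,\ M\in\sQ(A))$. Lemma \ref{lmm:grid} and Proposition \ref{prp:LG}(1) identify the fibre of $\LG_a\to\Fr_a$ over a frame with
\begin{equation}\label{eqn:fibre}
\prod_{s\in c(a)}\sE(Z_s).
\end{equation}

\begin{lmm}\label{lmm:segal}
The functor $\LG$ satisfies the Segal condition in each variable. Moreover $\LG_{t,n,0}$ is a space, and $\LG_{t,0,m}$ is a space that is constant in $m$.
\end{lmm}

\begin{proof}
For inert $\vphi$, the map $\vphi^\sharp$ embeds $\bE_b$ in $\bE_a$ and $\vphi_!$ is restriction. So each Segal map of $\LG$ lies over the corresponding map for frames. The latter is an equivalence: $\partial\bE_a$ is the union of its Segal pieces, which are downward closed and glued along their overlaps, and globularity can be tested on the pieces. Each cell lies in exactly one piece. So on fibres the Segal map only regroups the factors of \eqref{eqn:fibre}, and it is an equivalence.

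If $n=0$ or $m=0$ there are no cells, so $\LG_a\simeq\Fr_a$. For $n=0$ a frame consists of $t$ zigzags of equivalences, and these form the space of $t$-tuples of objects of $\sC$ for every $m$.
\end{proof}

\subsection{Enforcing the push-pull formula}

\subsubsection{Pushforward as a coreflection}

\begin{dfn}
A labelled grid is \emph{tight} if $F(s)\to Z_s$ is an equivalence for every cell $s$. Let $\LG_a^0\sub\LG_a$ be the full subcategory of tight labelled grids.
\end{dfn}

\begin{lmm}\label{lmm:coreflection}
The fibre of $\LG^0_a\to\Fr_a$ is $\prod_s\sQ(Z_s)$. The inclusion $\LG_a^0\sub\LG_a$ has a right adjoint $R_a$, which keeps the frame and pushes each label forward along $F(s)\to Z_s$.
\end{lmm}

\begin{proof}
Since $\id_Z$ is terminal in $\sC_{/Z}$, we have
\[
\Hom_{\sE(Z)}((\id_Z,N),(f,M))\simeq\Hom_{\sQ(A)}(f^*N,M)\simeq\Hom_{\sQ(Z)}(N,f_*M).
\]
So $\sQ(Z)$ is a full subcategory of $\sE(Z)$ with coreflection $(f,M)\mapsto f_*M$. Taking products proves the lemma on each fibre \eqref{eqn:fibre}. This suffices because $\Fr_a$ is a space: mapping spaces of $\LG_a$ fibre over path spaces of $\Fr_a$, and their fibres are mapping spaces in \eqref{eqn:fibre}.
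\end{proof}

Let $W_a$ be the class of morphisms inverted by $R_a$. Since pushforwards compose, a morphism $(F,M)\to(F',M')$ lies in $W_a$ whenever all the adjoint maps $M_s\to(u_s)_*M'_s$ are equivalences. The next lemma is the only place where Assumption \ref{ass} is used.

\begin{lmm}\label{lmm:key}
For every $\vphi:a\to b$ in $\bD$ we have $\vphi_!(W_a)\sub W_b$.
\end{lmm}

\begin{proof}
If $x\to y$ lies in $W_a$, then $R_ax\to R_ay$ is an equivalence. By naturality of the counit and two-out-of-three, it is enough to show that $\vphi_!$ sends each counit $R_ax\to x$ into $W_b$.

The counit lies in a product \eqref{eqn:fibre}, so it is a composite of morphisms that change one cell at a time. Take one of these, with underlying map $u:F'\to F$. At one cell $s$ it is a counit
\[
(\id_{Z_s},f_*M)\to(f:A\to Z_s,\ M),
\]
and at every other cell $r$ it is the identity, with label $M_r$ say. Let $s'$ be a cell of $b$ and put $p=\vphi^\sharp s'$. We examine the image morphism at $s'$.

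If $s\not\sub p$, then $u$ is an equivalence on $\bE_p$, and the image is an equivalence at $s'$.

If $s\sub p$, then $\bE_p$ is obtained from $\bE_p\setminus\{s\}$ by attaching a cone on the boundary of $s$. The grids $F$ and $F'$ agree on $\bE_p\setminus\{s\}$, so Lemma \ref{lmm:grid} gives a pullback square
\[
\begin{tikzcd}
F'(p)\ar[r,"g'"]\ar[d,"f'=u_p"'] & F'(s)=A\ar[d,"f"]\\
F(p)\ar[r,"g"] & F(s)=Z_s .
\end{tikzcd}
\]
Let $N\in\sQ(F(p))$ be the tensor product of the $\pr_r^*M_r$ over the cells $r\neq s$ in $p$. By Proposition \ref{prp:LG}(2), the map of labels at $s'$ is the map
\[
f'^*(g^*f_*M\otimes N)\to g'^*M\otimes f'^*N
\]
induced by the counit. Its adjoint is $\chi$, which is an equivalence. So the image lies in $W_b$.
\end{proof}

\subsubsection{The $(\infty,3)$-category of push-pull spans}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lmm:key} and \ref{F:loc}, the localizations
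\[
\PP_a:=\LG_a[W_a^{-1}]
\]
form a functor $\PP:\bD\to\sCat$. Each composite $\LG_a^0\to\LG_a\to\PP_a$ is an equivalence, and under these equivalences $\vphi$ acts by $R_b\vphi_!$.

Inert maps preserve tightness. So the restriction of $\PP$ to inert maps is the subfunctor $\LG^0$ of $\LG$. A labelled grid is tight exactly when its Segal pieces are, so the Segal equivalences of Lemma \ref{lmm:segal} restrict to Segal equivalences for $\PP$. When $n=0$ or $m=0$ we have $\PP_a=\LG_a$. It follows that
\[
(t,n,m,l)\longmapsto\Map([l],\PP_{t,n,m})
\]
is a commutative monoid in $3$-fold Segal spaces. We define $\sPP(\sC;\sQ)$ to be its completion \ref{F:complete}.

It remains to read off the properties. The space $\PP_{t,n,0}$ consists of $t$-tuples of chains of $n$ spans, together with their iterated pullbacks and products. This is the symmetric monoidal Segal space $\Span(\sC)$ of \cite{Bar,Hau}, which gives (a). The space $\Fr_{1,1,1}$ consists of pairs of parallel spans, and the fibre of $\PP_{1,1,1}$ over $(Z_1,Z_2)$ is $\sQ(Z_1\cap Z_2)$ by Lemma \ref{lmm:coreflection}. This gives (b).

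Each operation in (c) is induced by the map $\vphi:a\to(1,1,1)$ for which $\vphi^\sharp$ sends the unique cell $s'$ to the largest box $p$ of $a$. It is therefore the functor
\[
(M_s)_s\longmapsto h_*\Big(\bigotimes_{s\in c(a)}\pr_s^*M_s\Big),\qquad h:F(p)\to Z_{s'},
\]
where $F$ is tight. Cutting $p$ computes $F(p)$:
\[
\begin{array}{lll}
\text{vertical composition} & a=(1,1,2) & (Z_1\cap Z_2)\times_{Z_2}(Z_2\cap Z_3)\simeq Z_1\cap Z_2\cap Z_3,\\
\text{identity} & a=(1,1,0) & Z,\\
\text{horizontal composition} & a=(1,2,1) & (Z_1\cap Z_2)\times_Y(Z_1'\cap Z_2'),\\
\text{tensor product} & a=(2,1,1) & (Z_1\cap Z_2)\times(Z_1'\cap Z_2').
\end{array}
\]
In the last case $h$ is an equivalence. These are the formulas in (c).
\end{proof}

\begin{rmk}\label{rmk:lax}
Without Assumption \ref{ass}, Lemma \ref{lmm:segal} still makes $\LG$ into a symmetric monoidal $(\infty,3)$-category with property (a). Its top hom category $\sE(Z_1\cap Z_2)$ contains $\sQ(Z_1\cap Z_2)$ as a coreflective subcategory, and the formulas in (c) are the coreflections of its composites.
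\end{rmk}

\subsubsection{Relative push-pull spans}

The bottom layer can be replaced by anything that maps to it.

\begin{crl}\label{crl:relative}
Under Assumption \ref{ass}, let $T:\sL\to\Span(\sC)$ be a symmetric monoidal functor of $\infty$-categories. There is a symmetric monoidal $(\infty,3)$-category with bottom layer $\sL$, with $\Hom(L_1,L_2)\simeq\sQ(TL_1\cap TL_2)$, and with compositions as in Theorem \ref{thm:A}.
\end{crl}

\begin{proof}
For a commutative monoid $X_{t,n}$ in Segal spaces, let $\check C(X)_{t,n,\bullet}$ be the \v{C}ech nerve of the vertex map $X_{t,n}\to(X_{t,0})^{n+1}$. It is Segal in each variable, equals $X$ when $m=0$, and is constant in $m$ when $n=0$. Restriction to the vertices of $[m]$ and of $[n]$ gives a map $\PP\to\check C(\Span(\sC))$. This map is an equivalence for $m=0$, and at $(1,1,1)$ it is the projection to pairs of parallel spans.

Pull it back along $\check C(T)$. The result inherits the Segal and constancy conditions, equals $\sL$ for $m=0$, and has the stated hom categories. Its projection to $\PP$ identifies the compositions. Now complete as before.
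\end{proof}

\section{Applications of push-pull spans}\label{sec:applications}

\subsection{Background on derived algebraic geometry}

We use two known results. First, symplectic derived Artin stacks and Lagrangian spans form a symmetric monoidal $\infty$-category, and forgetting the forms is a symmetric monoidal functor to spans of derived stacks \cite[\S\S2.9--2.10]{CHS}.

Second, recall that a derived stack is \emph{perfect} if its diagonal is affine and $\QCoh$ is the ind-completion of its perfect complexes. By \cite[\S\S3.2--3.3]{BFN}, perfect stacks are closed under finite limits, and pushforward along any map between them preserves colimits and satisfies base change and the projection formula. They include quasi-compact derived schemes with affine diagonal and, in characteristic $0$, quotients of quasi-projective derived schemes by linear actions of affine algebraic groups.

\subsection{Commutative Rozansky-Witten theories}

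\begin{proof}[Proof of Theorem \ref{thm:B}]
The symplectic stacks and Lagrangian spans lying in $\sC$ form a symmetric monoidal subcategory $\sL$, because $\sC$ is closed under finite limits. Apply Corollary \ref{crl:relative} to the forgetful functor $\sL\to\Span(\sC)$, with $\sQ=\QCoh^{\ZZ_2}$.

We check Assumption \ref{ass} for perfect stacks. A $\ZZ_2$-graded sheaf on $X$ is a module over $\mathcal{O}_X[\beta^{\pm1}]$ in $\QCoh(X)$, with $\beta$ in degree $2$. The forgetful functor to $\QCoh(X)$ is conservative, preserves colimits, and commutes with $f^*$ and $f_*$. So base change holds and $f_*$ preserves colimits. Both sides of the projection formula then preserve colimits in $N$, so we may assume that $N$ is a free module $N_0[\beta^{\pm1}]$. In that case it is the projection formula for $N_0$ in $\QCoh$.
\end{proof}

\begin{rmk}\label{rmk:stacks}
If $2$-morphisms are to compose by \eqref{eqn:pp}, one cannot allow all derived Artin stacks, as \cite[Theorem B]{Riva} does. The scheme $A=\coprod_{\mathbb{N}}\operatorname{Spec}\KK$ has zero cotangent complex, so it is a Lagrangian span from the point to itself. The proof of Proposition \ref{prp:false}, with $S=B=\operatorname{Spec}\KK$ and $M=\one$, would give an equivalence $(\prod_{\mathbb{N}}\one)\otimes N\simeq\prod_{\mathbb{N}}N$ natural in $N$. The left side preserves infinite direct sums and the right side does not.
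\end{rmk}

\appendix

\section{Higher categorical background}\label{sec:appendix}

Besides straightening, we use the following standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:kan} \emph{Kan extensions and limits.} When pointwise right Kan extensions from a full subcategory exist, restriction is an equivalence from these extensions to all functors on the subcategory \cite[4.3.2.15]{HTT}. A left Kan extension along a cocartesian fibration is computed by colimits over the fibres \cite[\S4.3.3]{HTT}. If a poset is the union of two downward closed subposets, its nerve is the corresponding homotopy pushout. A limit over it, or over its opposite, is then the corresponding pullback of limits \cite[4.4.2.2]{HTT}.

\item\label{F:eval} \emph{Evaluation.} Let $\widehat{\bB}\to\bD$ be the cartesian fibration classified by $\bB:\bD^\op\to\sCat$, and let $\sA$ be an $\infty$-category. The cocartesian fibration classified by $a\mapsto\Fun(\bB_a,\sA)$ represents the functor $\sK\mapsto\Map(\sK\times_\bD\widehat{\bB},\sA)$ on $\infty$-categories over $\bD$ \cite[Proposition 7.3]{GHN}. So a functor from $\sK$ into it, over $\bD$, has an evaluation functor $\sK\times_\bD\widehat{\bB}\to\sA$.

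\item\label{F:coprod} \emph{Coproducts.} The terminal $\infty$-category is a zero object of $\CAlg(\sCat)$, and finite coproducts there are finite products. The functor out of a coproduct induced by functors $G_s$ is $(M_s)_s\mapsto\bigotimes_sG_s(M_s)$ \cite[3.2.4.7]{HA}.

\item\label{F:loc} \emph{Localization.} The assignment $(\sA,W)\mapsto\sA[W^{-1}]$ is functorial, and the map from $\sA$ is natural, for functors that preserve the classes $W$ \cite[\S4.1.7]{HA}. If a full inclusion $\sA^0\sub\sA$ has a right adjoint $R$, then $R$ exhibits $\sA^0$ as the localization of $\sA$ at the morphisms that $R$ inverts \cite[dual of 5.2.7.12]{HTT}.

\item\label{F:complete} \emph{Completion.} A $3$-fold Segal space is a trisimplicial space $X$, Segal in each variable, with $X_{0,\bullet,\bullet}$ and every $X_{n,0,\bullet}$ constant. The complete ones model $(\infty,3)$-categories. Completion preserves finite products, and hence commutative monoids. The map from $X$ to its completion is essentially surjective and induces completion on hom objects. In particular it does not change top hom categories that are already complete. See \cite[\S1.2]{Lur} and \cite[\S7]{Hau}.
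\end{enumerate}

\end{document}
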